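# The Gaussian multiple access wire-tap channel: secrecy capacity region and power control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $K$-user Gaussian multiple access wire-tap channel with a degraded eavesdropper and collective secrecy. Its secrecy sum-capacity is known, but the other rate constraints have only been approximated. We determine the entire secrecy capacity region whenever each user has signal-to-noise ratio at least one at the intended receiver. More generally, we give a necessary and sufficient condition for constant-power Gaussian codebooks to be optimal. When it fails, power control is strictly better, and we determine the region to within 0.075 bit. The converse rests on a new entropy inequality for sums that share Gaussian noise.

## I. Introduction

Shannon [1] formulated secrecy in information-theoretic terms. Wyner [2] showed that a noisier channel to the wire-tapper permits secret communication at a positive rate. Leung-Yan-Cheong and Hellman [3] found the secrecy capacity of the Gaussian version.

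Tekin and Yener [4], [5] introduced the Gaussian multiple access wire-tap channel and found its secrecy sum-capacity for a degraded eavesdropper. The achievable region in [5] has one secrecy constraint for every subset of users. Yassaee and Aref [6] gave a resolvability proof for two-user discrete channels. Xu, Caire and Pan [7] and Xu, Wong and Caire [8] obtained the corresponding regions with open messages.

Less is known about converses. For two users, Ekrem and Ulukus [9] bounded the individual rates to within half a bit. Tang, Liu, Spasojević and Poor [10] studied one user assisted by a helper. In the degraded case, their Sato-type bound is the sum-capacity, and their Z-channel bound is within half a bit of the Gaussian rate. For non-degraded channels, structured signals outperform Gaussian ones [11]. To our knowledge, it was open whether they can do so in the degraded case.

The difficulty is to bound the entropy of $X+X'+N$ from below by the entropies of $X+N$ and $X'+N$, where the noise is counted twice. The natural entropy power inequality of this form is false [12]. We prove a sharp substitute under power constraints. The proof combines Stam's interpolation method [13], a variance-drop argument of the kind used by Madiman and Barron [14], and a maximum principle over the channel parameters.

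## II. Main Results

All results concern the degraded channel.

1. We bound the secrecy rate of every group of users by the concave envelope of its Gaussian rate.
2. We determine exactly when the region of [5] is the secrecy capacity region. This includes every channel in which all users have signal-to-noise ratio at least one. For two users, open messages are also allowed.
3. When the eavesdropper's gain is at most $1/2$, we find the largest secrecy rate of every group, for all powers.
4. For all parameters, we determine the region to within 0.075 bit.

## III. System Model and Problem Statement

We use the standard form of [4]. The users $k\in\mathcal K=\{1,\dots,K\}$ have independent uniform secret and open messages $W_k^s,W_k^o$. They use independent stochastic encoders, with $\|\mathbf X_k\|^2\le nP_k$ and $P_k>0$. The receiver and the eavesdropper observe
$$\mathbf Y=\sum_k\mathbf X_k+\mathbf N_M,\qquad \mathbf Z=\sqrt h\sum_k\mathbf X_k+\mathbf N_W,$$
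where the noises are standard Gaussian and $0<h<1$. Put $\nu=1/h$. We may assume that $\mathbf Z/\sqrt h$ is $\mathbf Y$ plus independent Gaussian noise.

### A. Secrecy Measure

Secret rates $R_k$ and open rates $R_k^o$ are achievable if the receiver decodes all messages with vanishing error probability and $I(W^s_{\mathcal K};\mathbf Z)=o(n)$. This is the collective constraint of [4]. The secrecy capacity region $\mathcal C$ is the closure of the set of achievable $(R_1,\dots,R_K)$.

### B. Preliminary Definitions

Logarithms are natural unless bits are specified. For $S\subseteq\mathcal K$, write $P_S$, $R_S$ and $R^o_S$ for sums over $S$. Define
$$g(x)=\tfrac12\ln(1+x),\qquad f(x,w)=g(x)-g\Big(\frac{x}{\nu+w}\Big),$$
$$C^M_S=g(P_S),\qquad \tilde C^W_S=g\Big(\frac{P_S}{\nu+P_{S^c}}\Big),\qquad f_S=C^M_S-\tilde C^W_S=f(P_S,P_{S^c}).$$
Let $\hat f$ be the upper concave envelope of $f$ on $[0,\infty)^2$, and let $\hat f_S=\hat f(P_S,P_{S^c})$.

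A *power control* is a random vector $(P_k(Q))_k$ of nonnegative powers with finitely many values and mean $(P_k)_k$.

## IV. Achievable Secrecy Rate Regions

The following is the known achievable region [5]–[8], with a time-sharing variable.

**Theorem 1.** For every power control, all nonnegative rates satisfying
$$R_S+R^o_{S\setminus S'}\le \mathbb E\big[C^M_S-\tilde C^W_{S'}\big]\qquad (S'\subseteq S\subseteq\mathcal K)\tag{1}$$
are achievable, where the right side is evaluated at the powers $P_k(Q)$.

*Proof.* See Appendix A.

With constant powers and no open messages, this is the region of [5]:
$$\mathcal G=\{\mathbf R\ge0:\ R_S\le f_S\text{ for all }S\}.$$

## V. Outer Bounds for Degraded Eavesdropper

### A. Collective Secrecy

The bound $R_{\mathcal K}\le f_{\mathcal K}$ is the sum-capacity theorem of [4]. We prove a bound for every other subset.

**Theorem 2.** Every $\mathbf R\in\mathcal C$ satisfies $R_S\le\hat f_S$ for all $\emptyset\ne S\subsetneq\mathcal K$.

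*Proof.* See Appendix C.

### B. Secrecy Capacity Region

**Theorem 3.** We have $\mathcal C=\mathcal G$ if and only if every $\emptyset\neq S\subsetneq\mathcal K$ satisfies
$$P_S\ge\frac{1-h}{h}\qquad\text{or}\qquad \hat f_S=f_S.\tag{2}$$
The equality $\hat f_S=f_S$ holds if $P_S\ge h/(1-h)$, and fails if $2P_S(\nu-1+P_{S^c})\le1$. In particular, $\mathcal C=\mathcal G$ whenever
$$P_k\ge\min\Big\{\frac h{1-h},\frac{1-h}h\Big\}\quad\text{for all }k,$$
and hence, for every $h$, whenever all $P_k\ge1$.

**Corollary 1.** If $K=2$ and (2) holds, the capacity region with secret and open messages is (1) with constant powers.

*Proof.* See Appendix D.

### C. An Entropy Inequality

Let $\varphi(y)=-y-\ln(1-y)$ for $y<1$. For $a,b\in[0,1)^2$ and $\xi\in(-\infty,1]^2$, put
$$\Gamma(\xi)=\varphi(a_1\xi_1+a_2\xi_2)-\varphi(b_1\xi_1)-\varphi(b_2\xi_2).$$
We call $(a,b)$ *admissible* if $\Gamma\le0$ everywhere and
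$$c_1:=a_1-b_1(1-a_2)\le0,\qquad c_2:=a_2-b_2(1-a_1)\le0.\tag{3}$$

**Theorem 4.** Let $T_1,T_2$ be independent, bounded, zero-mean random vectors in $\mathbb R^n$, and let $G$ be an independent standard Gaussian vector. Let $D(a_1,a_2)$ be the relative entropy of
$$V=\sqrt{a_1}\,T_1+\sqrt{a_2}\,T_2+\sqrt{1-a_1-a_2}\,G$$
with respect to $G$. If $(a,b)$ is admissible, then
$$D(a_1,a_2)\le D(b_1,0)+D(0,b_2).\tag{4}$$

*Proof.* See Appendix B.

For $T_j\sim\mathcal N(0,(1-\xi_j)I)$, inequality (4) reads $\Gamma(\xi)\le0$. Thus, under (3), the inequality holds for all centered inputs as soon as it holds for Gaussian ones.

## VI. Power Control and Cooperative Jamming

When (2) fails, the users gain by transmitting in simultaneous bursts. A helper's dummy codewords then cover the others' signals more effectively per unit of energy.

**Theorem 5.** For arbitrary powers, the following hold.

(a) If $h\le1/2$, then $\max_{\mathbf R\in\mathcal C}R_S=\min\{\hat f_S,f_{\mathcal K}\}$ for every $\emptyset\ne S\subsetneq\mathcal K$.

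(b) For every $h$, every $\mathbf R\in\mathcal C$ and every $S$, we have $R_S\le f_S+0.075$ bit.

*Proof.* See Appendix D.

For $K=2$ and $S=\{1\}$, part (a) gives the secrecy capacity of the degraded Gaussian wire-tap channel with a helper.

## VII. Numerical Results

For $h=1/4$ and $(P_1,P_2)=(1,10)$, the capacity region is $R_1\le0.450$, $R_1+R_2\le0.839$, in bits. The bounds of [4] and [10] give only $R_1\le0.5$. The region stated in [4, Theorem 2] contains $R_1=0.5$, so the subset constraints added in [5] cannot be omitted.

For $h=1/2$ and $(P_1,P_2)=(0.1,0.5)$, constant powers give $R_1=0.0405$ bit. Using the powers $(0.25,1.25)$ for 40% of the time gives $0.0430$ bit.

## VIII. Conclusion

We have determined the secrecy capacity region under condition (2), which is exactly the condition for constant-power Gaussian codebooks to be optimal.

We conjecture that Theorem 1, taken over all power controls, gives $\mathcal C$ for all parameters. We have not proved this when (2) fails, which requires some user to have $P_k<\min\{h/(1-h),(1-h)/h\}$. In that range, Theorem 5 leaves the exact trade-off between the users open.

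## Appendix A: Achievable Rates

After scaling the rates down slightly, we may assume that (1) is strict for nonempty $S$. The function $S\mapsto\mathbb EC^M_S-R_S$ is submodular. The function $S\mapsto\max_{S'\subseteq S}(R^o_{S\setminus S'}+\mathbb E\tilde C^W_{S'})$ is supermodular and lies below it. Frank's sandwich theorem [15] places an additive function between such a pair. Hence there are $\rho_k\ge R^o_k$ with
$$\mathbb E\tilde C^W_S<\rho_S<\mathbb EC^M_S-R_S\qquad(S\ne\emptyset).$$
This step corresponds to [8, Lemma 1].

Fix a time-sharing sequence $(q_i)$ whose type tends to the law of $Q$. For each secret message, user $k$ draws $e^{n\rho_k}$ independent Gaussian codewords, with variances slightly below $P_k(q_i)$. The open message and private randomness select one of them. The receiver decodes by the multiple access coding theorem.

Let $\imath_S=\ln[p(\mathbf Z\mid\mathbf X_S)/p(\mathbf Z)]$, computed for the Gaussian inputs. Jensen's inequality over the unsent codewords bounds the average leakage by
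$$\mathbb E\ln\Big(1+\sum_{S\ne\emptyset}e^{\imath_S-n\rho_S}\Big).$$
This is $o(n)$, since $\imath_S/n$ converges in $L^1$ to a limit below $\rho_S$. Replace codewords that violate the power constraint by zero. This changes the error probability by $o(1)$ and the leakage by $o(n)$. ∎

## Appendix B: The Entropy Inequality

Write $\Delta=a_1+a_2$ and $s=1-\Delta$. Condition (3) gives $s\ge(1-b_1)(1-b_2)>0$. When $a_1,a_2>0$, define
$$A_j=\frac{a_j}{b_j}\in(0,1),\qquad r_j=\frac{A_j(1-b_j)}s .$$
Then $c_j\le0$ is equivalent to $r_j\le1$, and $c_j=0$ to $r_j=1$.

For a given $\xi$, put
$$y_j=b_j\xi_j,\quad y=A_1y_1+A_2y_2,\quad \theta=\frac y{1-y},\quad\theta_j=\frac{y_j}{1-y_j}.$$
We will use the identities
$$A_j(1-y_j)=sr_j+a_j(1-\xi_j),\qquad 1-y=s+\sum_ja_j(1-\xi_j).\tag{5}$$

### A. Gaussian Inputs

**Lemma 1.** Assume (3), $a_1,a_2>0$ and $\sum_j A_j^2<1$. If $\xi\ne0$ and
$$\sum_jA_j(1-A_j)y_j\le1-\sum_jA_j^2,\tag{6}$$
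then $\Gamma(\xi)<0$.

*Proof.* For $0\le t<1$, the assumptions give $\sum_j A_j^2(1-ty_j)<1-ty$. By Cauchy–Schwarz,
$$\frac{y^2}{1-ty}<\sum_j\frac{y_j^2}{1-ty_j}.$$
Now use $\varphi(y)=\int_0^1ty^2(1-ty)^{-1}dt$. ∎

Call $\xi\neq0$ a *tie* if $\Gamma(\xi)=0$.

**Lemma 2.** Let $(a,b)$ be admissible with $a_1,a_2>0$. Then $A_1^2+A_2^2<1$, and there is at most one tie. At a tie, put $k_j=A_j\theta/\theta_j$. Then:

(i) $0<y_j<y$ and $k_j\ge1$, with $k_j=1$ if $\xi_j<1$;

(ii) at least one $\xi_j$ equals 1, and $r_j=1$ implies $\xi_j=1$;

(iii) $r_1+r_2>1$.

*Proof.* The function $\varphi(y)/y^2$ is strictly increasing. If $\sigma=\sum A_j^2\ge1$, the choice $y_j=\epsilon A_j$ gives
$$\varphi(y)=\varphi(\epsilon\sigma)\ge\sigma\varphi(\epsilon)>\sum_j\varphi(y_j),$$
contradicting admissibility.

A tie maximizes $\Gamma$. Hence $A_j\theta\ge\theta_j$, with equality if $\xi_j<1$. If $y\le0$, then both $y_j\le0$, contradicting Lemma 1. Thus $\theta>0$ and
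$$y_j=\min\Big\{b_j,\frac{A_j\theta}{1+A_j\theta}\Big\}>0.$$
Since $\varphi(y)=\varphi(y_1)+\varphi(y_2)$, we obtain (i). Note that
$$k_jy_j=\theta A_j(1-y_j).\tag{7}$$

If $k_1=k_2=1$, then (7) gives $\sum A_j^2(1-y_j)=1-y$. This is equality in (6), a contradiction. So some $\xi_j=1$. If $r_1=1$ and $\xi_1<1$, then $\xi_2=1$, and (5) and (7) give $k_1=y/y_1>1$, contradicting (i). By symmetry, (ii) follows.

For (iii), equations (5) and (7) give
$$\theta s(r_1+r_2-1)=k_1y_1+k_2y_2-y>0.$$

Finally, $\theta$ solves
$$\sum_jA_j\min\Big\{b_j,\frac{A_j\theta}{1+A_j\theta}\Big\}=\frac\theta{1+\theta}$$
on the half-line where at least one minimum equals $b_j$. There the left side has derivative at most $\max_jA_j^2/(1+A_j\theta)^2<1/(1+\theta)^2$. The solution is therefore unique. ∎

**Lemma 3.** In the setting of Lemma 2, suppose that there is a tie and that $r_1<1=r_2$. Then
$$2k_1b_1\ge r_1+(1-r_1)(k_2-1)^2.\tag{8}$$

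*Proof.* Write $r=r_1$, $b=b_1$, $k=k_2$ and $p=a_1/s=rb/(1-b)$. We have
$$\xi_2=1,\qquad A_2=1-a_1,\qquad s=A_2(1-y_2).$$
Also $y-y_2=a_1(\xi_1-y_2)$, so $\xi_1>y_2$. We first prove
$$(1-r)k\le1-b,\qquad (k-1)^2\le\tfrac12kp(1-y_2),\qquad k_1b\ge r\Delta.\tag{9}$$

By (5) and (7), $k_1y_1+(1-r)ky_2=y$. Since $k_1\ge1$ and $y_1\ge by_2$,
$$(1-r)ky_2\le y-y_1=A_2y_2-(1-A_1)y_1\le(1-b)y_2.$$
This is the first inequality.

Next, $k=s\theta/y_2\le y/y_2\le1+a_1/\theta_2$. Put $e(y)=y^2/(1-y)$, so that $e'=(2+\theta)\varphi'$ and $2\varphi\le e$ on $[0,1)$. Since $k_1e(y_1)+ke(y_2)=e(y)$,
$$ke(y_2)\le e(y)-e(y_1)\le(2+\theta)\varphi(y_2)\le(1+\theta/2)e(y_2).$$
Multiplying the two bounds on $k-1$ gives
$$(k-1)^2\le \frac{a_1\theta}{2\theta_2}=\tfrac12kp(1-y_2).$$

Finally, (5) gives $A_1(1-y_1)\ge r(1-y)$. Hence $k_1y_1\ge ry\ge r\xi_1\Delta$, which completes the proof of (9).

*Case 1: $b\ge1/2$.* We have $k-2+1/k\le p/2$ and $1/k\ge1-k/4$. Therefore
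$$k-2\le\tfrac23(p-1)\le\frac{2b-1}{1-b}.$$
By (9), $(1-r)k(k-2)\le2b-1\le 2k_1b-1$, which is (8).

In the remaining cases $b<1/2$. By (9), it suffices to show
$$2k_1b\ge r\big(1+\tfrac12b(1-y_2)\big).\tag{10}$$
For $y_2\le t\le1$, the condition $\Gamma(t,1)\le0$ reads
$$\zeta y_2+\varphi(\zeta)\le\varphi(bt),\qquad \zeta=\frac{a_1(t-y_2)}{1-y_2}.\tag{11}$$
Comparison of power series gives, for $0\le u<1$,
$$\frac{u^2}{2-4u/3}\le\varphi(u)\le\frac{u^2(1-u/3)}{2(1-u)}.\tag{12}$$

*Case 2: $b<1/2\le y_2$.* Take $t=1$, so $\zeta=a_1$. Since $\Delta\le y_2+a_1/2$, the left side of (11) is at least $a_1\Delta$. Using $a_1=p(1-\Delta)$ and (12), we obtain
$$4r\Delta(1-\Delta)\le2b(1-b/3).$$
If $2\Delta\le1+b/3$, then $\Delta\ge1/2$ gives $4\Delta(1-\Delta)\ge1-b^2/9$, so $2b\ge r(1+b/3)$. Otherwise, (9) gives $2k_1b\ge r(1+b/3)$. Either inequality implies (10).

*Case 3: $b<1/2$ and $y_2<1/2$.* Take $t=2y_2$, so $\zeta=\chi y_2$ with $\chi=a_1/(1-y_2)$. Then $1/\chi=1/p+1-t/2$. Since $p\le b/(1-b)$, this implies $\chi\le4b/3$. By (11) and (12),
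$$\chi+\frac{\chi^2}{2-2\chi t/3}\le\frac{2b^2(1-bt/3)}{1-bt}.$$
The reciprocal of the left side equals
$$\frac1\chi-\frac1{2+\chi(1-2t/3)}\le\frac1p+\frac{1-t}2+\frac b3\Big(1-\frac{2t}3\Big),$$
where we used $1/(2+u)\ge1/2-u/4$. Consequently,
$$\frac{2b(1-b)}r\ge\frac{1-bt}{1-bt/3}-b^2(1-t)-\frac{2b^3}3\Big(1-\frac{2t}3\Big).$$
Subtract $(1-b)(1+b(2-t)/4)$ from the right side. The difference is concave in $t$, and its values at $t=0$ and $t=1$ are
$$\frac{b(3-3b-4b^2)}6\qquad\text{and}\qquad\frac{b(9-33b^2+8b^3)}{36(3-b)}.$$
Both are positive for $0<b\le1/2$. This proves (10). ∎

### B. A Monotone Flow

For fixed $T_1,T_2$, define
$$\Phi(a,b)=D(a_1,a_2)-D(b_1,0)-D(0,b_2).$$

**Lemma 4.** Assume (3) and $a_1,a_2>0$. Let $k_j\in\mathbb R$, and let $\omega_j\in[0,1]$ satisfy $\omega_1r_1+\omega_2r_2\le1$. Then $\dot\Phi\ge0$ in the direction
$$\dot a_j=a_j-2\omega_jk_jb_j,\qquad\dot b_j=-\omega_jk_j^2b_j/A_j.\tag{13}$$

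*Proof.* Let $G_j$ be standard Gaussian with correlation $\sqrt{r_j}$ to $G$ in each coordinate. Put $U_j=\sqrt{b_j}\,T_j+\sqrt{1-b_j}\,G_j$. Then $V$ is $\sqrt{A_j}\,U_j$ plus a vector independent of $(T_j,G_j)$.

Let $\delta=\nabla\ln p_V(V)+V$, and define $\delta_j$ from $U_j$ in the same way. Below, norms and inner products are those of $L^2$. Put
$$M_j=2a_j\frac{\partial V}{\partial a_j}=\sqrt{a_j}\,T_j-\frac{a_j}{\sqrt s}G.$$
The Gaussian score formula gives
$$\delta=\mathbb E[V-G/\sqrt s\mid V]=\mathbb E[M_1+M_2\mid V],$$
$$\sqrt{A_j}\,\delta_j=\mathbb E\big[\sqrt{a_j}\,T_j-a_jG_j/\sqrt{r_js}\ \big|\ U_j\big].$$
Since $\mathbb E[G_j\mid T_1,T_2,G]=\sqrt{r_j}\,G$, it follows that $\mathbb E[\sqrt{A_j}\,\delta_j\mid V]=\mathbb E[M_j\mid V]$.

Differentiation under the integral, valid for bounded inputs, and integration by parts give
$$d_j:=2a_j\,\partial_{a_j}\Phi=\langle\delta,M_j\rangle=\sqrt{A_j}\langle\delta,\delta_j\rangle .$$
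Likewise $-2b_j\,\partial_{b_j}\Phi=\|\delta_j\|^2$. These are forms of de Bruijn's identity; compare [16]. Moreover, $d_1+d_2=\|\delta\|^2$.

Because the inputs are centered, $\mathbb E\delta=0$. Set $F_j=\mathbb E[\delta\mid T_j]$ and $F_+=\delta-\mathbb E[\delta\mid T_1,T_2]$. Orthogonality gives
$$\|F_1\|^2+\|F_2\|^2+\|F_+\|^2\le\|\delta\|^2.$$
For fixed $T_1,T_2$, the function $F_+$ has mean zero in $G$. Conditioning on $G_j$ multiplies its Hermite component of degree $m\ge1$ by $r_j^{m/2}$. Therefore
$$\|\mathbb E[\delta\mid U_j]\|^2\le\|\mathbb E[\delta\mid T_j,G_j]\|^2\le\|F_j\|^2+r_j\|F_+\|^2.$$
Summing with the weights $\omega_j$ gives the variance drop
$$\sum_j\omega_j\|\mathbb E[\delta\mid U_j]\|^2\le\|\delta\|^2.$$
Expanding $\|\mathbb E[\delta\mid U_j]-k_j\delta_j/\sqrt{A_j}\|^2\ge0$ now yields
$$2\dot\Phi=d_1+d_2-\sum_j\frac{\omega_j}{A_j}\big(2k_jd_j-k_j^2\|\delta_j\|^2\big)\ge0.\qquad∎$$

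### C. Proof of Theorem 4

Suppose that $\Phi(a^0,b^0)>0$ at an admissible point. The admissible points with $b\le b^0$ form a compact set $\mathcal A$. For small $\epsilon>0$, the function
$$\Phi_\epsilon=\Phi-\epsilon(b_1+b_2)$$
has a positive maximum on $\mathcal A$, say at $(a,b)$. If $a_1=0$, then $a_2\le b_2$, and data processing gives $\Phi\le0$. Hence $a_1>0$, and similarly $a_2>0$.

We construct a direction with the following properties:

- $\dot\Phi\ge0$, $\dot b\le0$ and $\dot b\neq0$;
- $\dot c_j\le0$ whenever $c_j=0$;
- $\dot\Gamma(\xi)=0$ at the tie, if there is one.

For a direction (13) with $k_j=A_j\theta/\theta_j$, equation (7) gives
$$\dot\Gamma(\xi)=\theta^2\Big[1-y-\sum_j\omega_jA_j(1-y_j)\Big].$$
By (5), this vanishes if $\sum\omega_jr_j=1$ and if $\omega_j=1$ whenever $\xi_j<1$. When $c_2=0$, we have $A_2=1-a_1$, and so
$$\dot c_2=b_2\big[1-\omega_2-2\omega_1k_1b_1+\omega_2(k_2-1)^2\big].\tag{14}$$
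The formula for $\dot c_1$ is symmetric.

*Case 1: $r_1=r_2=1$.* By Lemma 2, the only possible tie is $(1,1)$. Take its values $k_j=\Delta/b_j$, and take $\omega_j=a_j^2/(a_1^2+a_2^2)$. Then $k_2-1=a_1s/a_2$, and (14) becomes
$$\dot c_2=b_2\omega_1(s^2+2s-1).$$
This is negative because $(1+s)^2=(A_1+A_2)^2<2$. The same holds for $\dot c_1$.

*Case 2: some $r_j<1$, and there is no tie.* Decrease this $b_j$ alone. Then $\dot\Phi\ge0$, and the other constraint in (3) is unchanged.

*Case 3: some $r_j<1$, and there is a tie.* By Lemma 2(ii), we may label the indices so that $r_1<1$ and $\xi_2=1$. Use the $k_j$ of the tie, together with
$$\omega_1=1,\qquad\omega_2=\frac{1-r_1}{r_2}.$$
Lemma 2(iii) gives $\omega_2\in(0,1)$. If $c_2=0$, then Lemma 3 and (14) give $\dot c_2\le0$.

In every case $\dot\Phi_\epsilon>0$. Replace $\dot a$ by $\dot a-\eta a$, with $\eta>0$ so small that this remains true. Every active $c_j$ now has strictly negative derivative, and so does $\Gamma$ at the tie.

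By Lemma 1 and $\sum A_j^2<1$, for all nearby parameters we have $\Gamma\le0$ outside a fixed compact set of $\xi$ that excludes $0$. On that set, $\Gamma$ at $(a,b)$ is negative except at the tie. A sufficiently small step therefore stays in $\mathcal A$ and increases $\Phi_\epsilon$. This contradicts maximality. ∎

## Appendix C: Outer Bounds

**Supporting planes.** Fix $S$, and let $\mathbf P=(P_S,P_{S^c})$. The function $f$ is continuous, nondecreasing and sublinear. Hence $\hat f(\mathbf P)$ is attained by a finite mixture with mean $\mathbf P$. Let $L\ge f$ be a supporting affine function of $\hat f$ at $\mathbf P$. Every atom of the mixture is a contact point of $L$ and $f$.

Some atom has positive first coordinate, and $\partial_wf>0$ there, so $L$ is strictly increasing in $w$. Some atom $(x,w)$ has $w>0$. It also has $x>0$, since otherwise $L(0,0)<L(0,w)=0=f(0,0)$. Thus $L$ is the tangent plane of $f$ at an interior point $(x,w)$, and both of its slopes are positive.

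Put $u=1+x$, $v=\nu+w$, $z=\nu+x+w$, and
$$a=(x/z,\ w/z),\qquad b=(x/u,\ w/v).\tag{15}$$
Then $A_1=u/z$, $A_2=v/z$, $r_1=h$ and $r_2=1$. Direct substitution gives
$$(f-L)\big(x(1-\xi_1),\,w(1-\xi_2)\big)=\tfrac12\Gamma(\xi).\tag{16}$$
Hence $(a,b)$ is admissible.

**Proof of Theorem 2.** For a given code, let $X=\sum_{k\in S}\mathbf X_k$, $X'=\sum_{k\notin S}\mathbf X_k$ and $U=X+\mathbf N_M$. The chain $W^s_S\to X\to U\to\mathbf Y\to\mathbf Z$ is Markov. Fano's inequality and secrecy give
$$nR_S\le I(W_S^s;U)-I(W_S^s;\mathbf Z)+o(n)\le I(X;U)-I(X;\mathbf Z)+o(n).$$

We may center $X$ and $X'$. They are bounded and independent, and independence of the users gives $\mathbb E\|X\|^2\le nP_S$ and $\mathbb E\|X'\|^2\le nP_{S^c}$. Write $\mathsf h$ for differential entropy, and let $N'\sim\mathcal N(0,\nu I)$ be independent of the inputs. Then
$$I(X;U)-I(X;\mathbf Z)=\mathsf h(X+\mathbf N_M)-\mathsf h(\mathbf N_M)+\mathsf h(X'+N')-\mathsf h(X+X'+N').$$
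Apply the identity
$$\mathsf h(T)=\frac n2\ln(2\pi\sigma)+\frac{\mathbb E\|T\|^2}{2\sigma}-D\big(T/\sqrt\sigma\,\big\|\,G\big)$$
to the three sums, with $\sigma=u,v,z$ respectively. With $T_1=X/\sqrt x$ and $T_2=X'/\sqrt w$, we get
$$I(X;U)-I(X;\mathbf Z)=nL\Big(\frac{\mathbb E\|X\|^2}n,\frac{\mathbb E\|X'\|^2}n\Big)+\Phi(a,b).$$
By Theorem 4, this is at most $nL(\mathbf P)=n\hat f_S$. ∎

## Appendix D: Capacity Region and Power Control

We use two elementary facts.

First, put $P=P_{\mathcal K}$. The function
$$\psi(p)=f(p,P-p)=g(p)+g(h(P-p))-g(hP)$$
is concave, and strictly increasing on $[0,\min\{\nu-1,P\}]$. If $P\ge\nu-1$, then $\psi(\nu-1)=\psi(P)$. Consequently:

- if $P_S\ge\nu-1$, then $f_S\ge f_{\mathcal K}$;
- if $P_S<\nu-1$, then $f_S<f_T$ for every $T\supsetneq S$.

Second, for any power control, $F(T)=\mathbb Ef_T$ is nonnegative and submodular. By the greedy algorithm for polymatroids [15], the largest $R_S$ subject to $\mathbf R\ge0$ and $R_T\le F(T)$ for all $T$ is
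$$\min_{T\supseteq S}F(T).\tag{17}$$

**Proof of Theorem 3.** Under (2), each constraint of $\mathcal G$ follows from the sum-capacity bound or from Theorem 2. Hence $\mathcal C=\mathcal G$.

Suppose that (2) fails for $S$. For a small fraction of the time, use a mixture attaining $\hat f_S$, dividing the power within $S$ and within $S^c$ in proportion to the $P_k$. Use constant powers otherwise. Then $F(S)>f_S$. By continuity, $F(T)>f_S$ also for every $T\supsetneq S$. By (17), some rate $R_S>f_S$ is achievable.

For the explicit conditions, use (15) and (16) at an arbitrary point with $x,w>0$. At $\xi=(1,1)$, condition (6) is $A_1r_1+A_2r_2\le1$, that is, $x\ge h/(1-h)$. In this case $\sum A_j^2<1$, and (6) holds for all $\xi$. Lemma 1 then gives the following statement:

(∗) If $x\ge h/(1-h)$ and $w>0$, the tangent plane at $(x,w)$ lies strictly above $f$ at every other point.

In particular, $\hat f=f$ at such a point. Conversely, if $\hat f(x,w)=f(x,w)$, then Lemma 2 gives $u^2+v^2<z^2$. This is $2x(\nu-1+w)>1$. ∎

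**Proof of Corollary 1.** Open messages act as encoder randomness, so Theorem 3 bounds the secret rates. The constraints with $S'=\emptyset$ are the usual multiple access bounds. By symmetry, only $S=\mathcal K$, $S'=\{1\}$ remains.

Fano's inequality and degradedness give
$$nR_1\le I(\mathbf X_1;\mathbf Y)-I(\mathbf X_1;\mathbf Z)+o(n),\qquad n(R_2+R_2^o)\le I(\mathbf X_2;\mathbf Y\mid\mathbf X_1)+o(n).$$
Up to $o(n)$, the sum of the right sides is
$$I(\mathbf X_{\mathcal K};\mathbf Y)-I(\mathbf X_{\mathcal K};\mathbf Z)+I(\mathbf X_2;\mathbf Z\mid\mathbf X_1).$$
The first difference is at most $nf_{\mathcal K}$, by the entropy power inequality as in [3], [4]. The last term is at most $ng(hP_2)$. Finally, $f_{\mathcal K}+g(hP_2)=C^M_{\mathcal K}-\tilde C^W_{\{1\}}$. ∎

**Proof of Theorem 5(a).** The upper bound follows from Theorem 2 and the sum-capacity bound. If $P_S\ge h/(1-h)$, then $\hat f_S=f_S$, and (17) with constant powers gives $\min\{f_S,f_{\mathcal K}\}$.

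Otherwise, use a mixture attaining $\hat f_S$. By (∗), each of its atoms has $w=0$ or $x<h/(1-h)\le\nu-1$. In each atom, therefore, $f_T\ge f_S$ for all $T\supseteq S$. Thus (17) equals $\hat f_S$. ∎

**Proof of Theorem 5(b).** Write $(x,w)=(P_S,P_{S^c})$. We may assume that $S\neq\mathcal K$ and $x<\nu-1$. Let $E=\min\{\hat f_S,f_{\mathcal K}\}-f_S$.

Suppose first that $\nu\le3/2$, and put $p=\nu/(\nu+w)$. Since $\hat f(x,w)\le g(x)$, we have $E\le xp/(2\nu)$. Also
$$E\le f_{\mathcal K}-f_S=g\Big(\frac{w(\nu-1-x)}{(1+x)(\nu+w)}\Big)\le\tfrac12(1-p)(\nu-1-x).$$
Hence $2E\,(\nu/p+1/(1-p))\le\nu-1$. The bracket is at least $(\sqrt\nu+1)^2$, so
$$E\le\frac{\sqrt\nu-1}{2(\sqrt\nu+1)}<0.051.$$

Suppose now that $\nu\ge3/2$. Define a concave nondecreasing function $m$ by $m(0)=0$, $m'=0$ on $[1,\infty)$, and
$$-2m''(x)=\frac1{x(3+x)}-\frac1{(1+x)^2}\qquad(0<x\le1).$$
For all $x>0$,
$$\frac1{u^2}-2m''\ge\frac1{x(3+x)}\ge\frac1{z^2-v^2}.$$
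By Cauchy–Schwarz, the Hessian of $f(x,w)+m(x)$ is negative semidefinite. Therefore
$$E\le m(1)=-\int_0^1xm''(x)\,dx=\tfrac12\big(\tfrac12-\ln\tfrac32\big)<0.048.$$
Both bounds are below 0.075 bit. ∎
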